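\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\dd}{\mathfrak d}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathscr D}
\newcommand{\hd}{\mathbin{\nabla}}
\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sB}{\mathsf B}
\newcommand{\sN}{\mathsf N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Extended T-systems and real modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend the three-term relation of Mukhin and Young, in every Dynkin type, to all real irreducible modules whose leftmost and rightmost Drinfeld zeros are simple. When all zeros are simple, we show that real modules are cluster monomials and give a linear algebra test for reality. It follows that the relation holds for all minimal affinizations of types A, B, C, F and G. In each of the types D and E we find a minimal affinization for which it fails.
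\end{abstract}
\maketitle

\section{Introduction}

Let $\sT$ be a finite-dimensional irreducible module over a quantum affine algebra. Deleting the rightmost zero of its Drinfeld polynomials, the leftmost zero, or both, gives irreducible modules $\sL$, $\sR$ and $\sB$. For prime snake modules of types A and B, Mukhin and Young \cite[Theorem 4.1]{MY} proved that in the Grothendieck ring
\begin{equation}\label{rel}
[\sL][\sR]=[\sT][\sB]+[\sN],\qquad\text{with $\sT\otimes\sB$ and $\sN$ irreducible.}
\end{equation}
For Kirillov--Reshetikhin (KR) modules this is the usual T-system. They conjectured that in every type there is a system of such relations which includes all minimal affinizations \cite[Appendix A]{MY}.

A system of this kind is known in type $G_2$ \cite{LiM}, and part of one in type $C_3$ \cite{Li}. The closest general result is due to Naoi \cite[Theorem A]{N1}, who builds on the proof of the T-system in \cite{KKOP3}. He obtains \eqref{rel} from conditions on the poles of R-matrices, imposed on every interval of zeros, and verifies them for the snake modules of any duality datum of type A. He records the problem for general types as open.

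\medskip

We show that the property behind \eqref{rel} is \emph{reality}, that is, irreducibility of $\sT\otimes\sT$. If $\sT$ is real and its two extreme zeros are simple, then either \eqref{rel} holds or $\sL\otimes\sR\cong\sT\otimes\sB$ (Theorem \ref{main}). Snake modules are real \cite{DLL,N1}, and Naoi's conditions imply reality. So the relations of \cite{MY}, and those of \cite{N1} built from fundamental modules, are special cases. Like Naoi, we use the R-matrix invariants of Kashiwara, Kim, Oh and Park.

To apply this we need to recognize real modules. Hernandez and Leclerc conjectured that they are exactly the cluster monomials \cite{HL1,HL2}. Cluster monomials are real \cite{KKOP3}, and the converse is known for cluster algebras of acyclic type \cite{S}. We prove the converse, in all types, whenever each Drinfeld polynomial has simple zeros. For these modules reality is also equivalent to the rigidity of an explicit two-term complex (Theorem \ref{crit}). Criteria of this form were conjectured by Geiss and Schr\"oer \cite{GS}. In type A, Lapid and M\'inguez proved one for regular multisegments \cite{LM}.

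\medskip

We then turn to minimal affinizations. If the Dynkin diagram has no trivalent node, all of them are real and satisfy \eqref{rel}, and we compute $\sN$ (Theorem \ref{linear}). Minimal affinizations were known to be cluster variables in types A, B and G \cite{ZDLL,QL}; for earlier work in types C and F see \cite{FLL,DLL2}. If there is a trivalent node, we construct a minimal affinization which is not real and violates \eqref{rel} (Theorem \ref{branch}). Thus the conjecture of Mukhin and Young, for relations of the form \eqref{rel}, is false in each of the types D and E. Except in type $D_4$, it fails even for regular highest weights. Other non-real modules of type $D_4$ appear in \cite{BC}.

One question is left open. In types C and F the module $\sN$ is real, but we do not control the multiplicities of zeros when the construction is iterated. So we do not claim that the relations close on a class containing all minimal affinizations of these two types.

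\medskip

Sections 2 and 3 collect known results and define rigid monomials. The theorems are stated in Section 4. Section 5 contains the computations with paths, and Sections 6 and 7 contain the proofs.

\section{Background}

\subsection{Cartan data}
Let $\g$ be a complex simple Lie algebra with nodes $I=\{1,\dots,n\}$ and Cartan matrix $(C_{ij})$. Let $r_i$ be the coprime positive integers for which $B_{ij}=r_iC_{ij}$ is symmetric, and put $r=\max r_i$. Consider the quiver on $I\times\Z$ with arrows $(i,c)\to(j,c-B_{ij})$ whenever $B_{ij}\ne0$. Let $\mathcal W$ be the vertex set of a connected component, and let $\mathcal X=\{(i,k):(i,k+r_i)\in\mathcal W\}$.

\subsection{Finite-dimensional representations and $q$-characters}
The parameter $q$ is generic. As in \cite{MY}, $L(m)$ is the irreducible $U_q(\widehat\g)$-module with highest monomial $m$. We use only monomials in the $Y_{i,k}$, $(i,k)\in\mathcal X$; every irreducible module is a tensor product of spectral shifts of such modules. The normalized $q$-character $m^{-1}\chi_q(L(m))$ is a polynomial with constant term $1$ in the inverses of
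\[
A_{i,c}=Y_{i,c-r_i}Y_{i,c+r_i}\prod_{j\ne i}\prod_{s=1}^{-C_{ji}}Y_{j,c+C_{ji}+2s-1}^{-1},\qquad(i,c)\in\mathcal W.
\]
A module is \emph{prime} if it is not a tensor product of two non-trivial modules.

Let $J\subset I$ be connected and let $V$ have highest weight $\lambda$. Write $V_J$ for the sum of the weight spaces with weights in $\lambda-\sum_{j\in J}\Z_{\ge0}\alpha_j$. It is a $U_q(\widehat\g_J)$-module. We have $L(m)_J=L(m_J)$, where $m_J$ retains the factors with nodes in $J$. Also $(V\otimes V')_J=V_J\otimes V'_J$ for irreducible $V,V'$ \cite{CP2}.

\subsection{R-matrices}
We choose the coproduct so that a tensor product of fundamental modules $L(Y_{i,k})$, in order of non-decreasing $k$, is a highest $l$-weight module. Let $\D^{\pm1}$ be the right and left duals. For irreducible $X,Y$, let $\dd(X,Y)$ be the sum of the pole orders at $z=1$ of the two normalized R-matrices between them. There are integers $\Lambda(X,Y)$ with $2\dd(X,Y)=\Lambda(X,Y)+\Lambda(Y,X)$.

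The following facts are from \cite{KKKO,KKOP1,KKOP2,KKOP3}; see also \cite[Section 3]{N1}. All modules named are irreducible.
\begin{enumerate}[(F1)]
\item If $S$ is a subquotient of $X\otimes Y$, then $\Lambda(S,Z)\le\Lambda(X,Z)+\Lambda(Y,Z)$ and $\Lambda(Z,S)\le\Lambda(Z,X)+\Lambda(Z,Y)$. Hence $\dd(S,Z)\le\dd(X,Z)+\dd(Y,Z)$.
\item Let $X$ be real. Then $X\otimes Y$ and $Y\otimes X$ have irreducible heads $X\hd Y$ and $Y\hd X$, and the head of each is the socle of the other. Moreover
\begin{gather*}
\Lambda(X,X\hd Y)=\Lambda(X,Y),\qquad\Lambda(Y\hd X,X)=\Lambda(Y,X),\\
\D^{-1}X\hd(Y\hd X)\cong Y\cong(X\hd Y)\hd\D X.
\end{gather*}
\item Let $X$ be real. Then $X\otimes Y$ is irreducible if and only if $\dd(X,Y)=0$, and it has length two if $\dd(X,Y)=1$. In both cases each composition factor $S$ satisfies $\dd(X,S)=0$, and $S$ is real if $Y$ is.
\item If $V\to Y\otimes Z$ and $X\otimes Y\to V'$ are non-zero maps, so is the induced map $X\otimes V\to V'\otimes Z$.
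\item Fundamental modules are real. Let $S=L(Y_{i,k})$ and $S'=L(Y_{i',k'})$ with $k\le k'$. Then $\dd(\D S,S')=\dd(S,\D^{-1}S')$ equals $1$ if $S=S'$, and $0$ otherwise.
\end{enumerate}

\subsection{Affinizations of $U_q(\g)$-modules}\label{aff}
For $(i,x)\in\mathcal W$ and $y=x+2r_i\lambda$, the \emph{string} of length $\lambda\ge0$ is
\[
\pi_i[x,y]=Y_{i,x+r_i}Y_{i,x+3r_i}\cdots Y_{i,y-r_i}.
\]
Minimal affinizations are the minimal elements of Chari's partial order on the affinizations of a given $U_q(\g)$-module \cite{C}. We need the following from their classification \cite{C,CP1,CP2}.

If there is no trivalent node, then up to a spectral shift they are the modules $L(m)$ with
\begin{equation}\label{chain}
m=\prod_i\pi_i[x_i,y_i],\qquad x_{i+1}=y_i-B_{i,i+1}.
\end{equation}
Here the nodes are numbered consecutively in either direction, and strings may be empty.

In types D and E, a highest weight is \emph{regular} if its support lies in a subdiagram of type A or contains the trivalent node. In the first case the minimal affinizations are given by \eqref{chain} on that subdiagram. If the support contains the trivalent node and meets all three legs, then $L(m)$ is minimal if and only if $L(m_J)$ is minimal for two of the three subdiagrams $J$ obtained by deleting a leg.

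\section{Rigid monomials}

\subsection{The algebra $\Pi$}
Let $\Pi$ be the graded algebra given by the quiver on $I$ with loops $\e_i$ of degree $-2r_i$, and arrows $a_{ij}\colon i\to j$ of degree $-B_{ij}$ for adjacent $i,j$. Paths are composed from left to right. The relations are
\begin{equation}\label{Pi}
\e_i^{-C_{ij}}a_{ij}=a_{ij}\e_j^{-C_{ji}},\qquad
\sum_{j\sim i}\operatorname{sgn}(j-i)\sum_{s+t=-C_{ij}-1}\e_i^sa_{ij}a_{ji}\e_i^t=0 .
\end{equation}
We often omit the index of $\e$. This algebra comes from \cite{HL2,GLS2}. The element $\omega=\sum_i\e_i^{r/r_i}$ is central, and $\Pi$ is free of finite rank over $\CC[\omega]$ \cite{FM}. Hence $\e_i$ acts injectively on $e_i\Pi$ and on $\Pi e_i$, and paths with sufficiently many arrows $a_{ij}$ vanish. In the simply laced case $\Pi=\overline\Pi\otimes\CC[\e]$, where $\overline\Pi$ is the preprojective algebra. Reversal of paths is an anti-automorphism of $\Pi$.

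For $v=(i,c)$ and $w=(j,c')$ in $\mathcal W$, let $\Pi(v,w)$ be the part of $e_i\Pi e_j$ of degree $c'-c$. It is finite-dimensional. The indecomposable graded projective modules $P_v$ satisfy $\Hom(P_w,P_v)=\Pi(v,w)$. For finite $U\subset\mathcal W$, let $\Pi_U$ be the algebra $\bigoplus_{v,w\in U}\Pi(v,w)$ modulo the paths that leave $U$.

\subsection{Two-term complexes}\label{cx}
A complex $C=(f\colon P\to P')$ of projectives is \emph{rigid} if
\[
E(f):=\Hom(C,C[1])=\Hom(P,P')/\bigl(\End(P')f+f\End(P)\bigr)
\]
is zero. Here $\Hom$ between complexes is taken in the homotopy category. Rigidity means that the orbit of $f$ is open, and it passes to any quotient algebra. A rigid complex is determined up to homotopy by its class $[P']-[P]$, and the two terms of its minimal form have no common summand \cite{AIR,DF}.

Write a dominant monomial as a product of strings, $m=\prod_u\pi_{i_u}[x_u,y_u]$, of lengths $\lambda_u$. We abbreviate the vertices $(i_u,x_u)$ and $(i_u,y_u)$ to $x_u$ and $y_u$. A matrix with entries $f_{uv}\in\Pi(y_u,x_v)$ defines a complex
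\[
f\colon\bigoplus_vP_{x_v}\to\bigoplus_uP_{y_u},
\]
whose class $\gamma(m)$ depends only on $m$. We call $m$ \emph{rigid} if there is a rigid complex of class $\gamma(m)$. Equivalently, for any fixed factorization into strings, a generic matrix $f$ is rigid.

\subsection{Cluster monomials}
Let $W$ be a finite interval of integers. Let $K_W$ be the ring spanned by the classes $[L(m)]$ such that $k\in W$ for all factors $Y_{i,k}$ of $m$. It is a polynomial ring in the fundamental classes. Put $W^\circ=\{(i,c)\in\mathcal W:c\pm r_i\in W\}$. Let $\gamma_W(m)$ be $\gamma(m)$ with the terms $[P_v]$, $v\notin W^\circ$, omitted.

The next theorem combines \cite{HL2,KKOP3,DWZ}; see also \cite{CFM}. Compared with \cite{HL2}, we use the opposite quiver and dual modules.

\begin{thm}\label{known}
\begin{enumerate}[(i)]
\item $K_W$ is a skew-symmetric cluster algebra. Its initial variables are the KR modules whose strings cannot be prolonged to the right inside $W$. Those which cannot be prolonged to the left either are frozen. Tensoring with a frozen module preserves irreducibility in $K_W$.
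\item Cluster monomials are classes of real irreducible modules. They remain cluster monomials when $W$ is enlarged.
\item A cluster monomial $L(m)$ has $g$-vector $-\gamma_W(m)$. There is a rigid complex over $\Pi_{W^\circ}$ of class $\gamma_W(m)$, whose indecomposable summands correspond to the non-frozen factors of $L(m)$.
\item Let $U\subset W^\circ$, and let $H$ be the cokernel of this complex over $\Pi_U$. Setting $A_v^{-1}=0$ for $v\notin U$ in $m^{-1}\chi_q(L(m))$ gives $\sum_d\chi(\mathrm{Gr}^d H)\prod_vA_v^{-d_v}$. Here $\mathrm{Gr}^dH$ is the variety of quotients of $H$ with dimension vector $d$.
\end{enumerate}
\end{thm}

Cluster variables, frozen or not, are irreducible elements of $K_W$ \cite{GLS1}. Since $K_W$ is factorial, \emph{a tensor factor of a cluster monomial is a cluster monomial}.

\section{The extended T-system}

\subsection{Main results}
Let $m=Y_1\cdots Y_M$, where $Y_t=Y_{i_t,k_t}$ and $k_1\le\dots\le k_M$. Ties may be ordered arbitrarily. For $M\ge2$ put $m_\sL=m/Y_M$, $m_\sR=m/Y_1$ and
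\[
\sT=L(m),\qquad\sL=L(m_\sL),\qquad\sR=L(m_\sR),\qquad\sB=L(Y_2\cdots Y_{M-1}).
\]

\begin{thm}\label{main}
Let $\g$ be of any type, and suppose that $Y_1$ and $Y_M$ each occur once in $m$. Then $\sT$ is real if and only if $\sL$ and $\sR$ are real and $\dd(\sL,\sR)\le1$.

If $\sT$ is real, then $\sT\otimes\sB$ is irreducible, and either $\sL\otimes\sR\cong\sT\otimes\sB$ or there is an exact sequence
\begin{equation}\label{ses}
0\to\sN\to\sL\otimes\sR\to\sT\otimes\sB\to0
\end{equation}
with $\sN$ real and irreducible. If moreover $m$ is square-free and $\sT$ is prime, then \eqref{ses} holds.
\end{thm}

\begin{thm}\label{crit}
Let $\g$ be of any type and let $m$ be square-free. The following are equivalent:
\begin{enumerate}[(i)]
\item $L(m)$ is real;
\item $L(m)$ is a cluster monomial in $K_W$ for every $W$ containing $k_1,\dots,k_M$;
\item $m$ is rigid.
\end{enumerate}
\end{thm}

Both theorems are proved in \S\ref{pf1}. The next two are proved in \S\ref{pf2}.

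\subsection{Minimal affinizations in types A, B, C, F and G}
Let $m$ be as in \eqref{chain}, with the empty strings at both ends omitted, so that $i_1\le i\le i_M$. Put
\begin{equation}\label{U}
U=\{(i,x_i+2r_is):i_1\le i\le i_M,\ 0\le s\le\lambda_i\}\setminus\{(i_1,x_{i_1}),(i_M,y_{i_M})\}.
\end{equation}

\begin{thm}\label{linear}
Suppose the Dynkin diagram has no trivalent node. Then every minimal affinization $\sT=L(m)$ is real and is a cluster monomial. If $M\ge2$, then \eqref{ses} holds with
\[
\sN=L\Bigl(m_\sL m_\sR\prod_{v\in U}A_v^{-1}\Bigr).
\]
\end{thm}

For example, take $m=Y_{3,0}Y_{2,5}Y_{2,7}$ in type $C_3$, where $r_3=2$. Then $U=\{(3,2),(2,4),(2,6)\}$ and $\sN=L(Y_{2,1}Y_{1,4}Y_{1,6}Y_{3,6})$, as predicted in \cite[Appendix A]{MY}.

\subsection{Minimal affinizations in types D and E}
We use the Bourbaki numbering, so the trivalent node is $2$ in $D_4$ and $3$ in $D_5$. Put
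\begin{align*}
D_4:&\quad m^{(4)}=\pi_1[0,6]\,\pi_3[4,10]\,\pi_4[8,14],\\
D_5:&\quad m^{(5)}=\pi_4[0,4]\,\pi_3[5,9]\,\pi_5[10,14]\,\pi_1[11,19].
\end{align*}

\begin{thm}\label{branch}
Let $\sT=L(m^{(4)})$ in type $D_4$, or let $\sT=L(m^{(5)})$ for any $\g$ whose diagram contains $D_5$. Then $\sT$ is a minimal affinization, it is not real, and it satisfies no relation \eqref{rel}. For $m^{(5)}$ this holds whether $Y_{1,18}$ or $Y_{5,13}$ is taken as the rightmost factor.
\end{thm}

The weight of $m^{(5)}$ is regular. That of $m^{(4)}$ is not, and this is unavoidable: by Proposition \ref{fork} and Theorem \ref{crit}, all regular minimal affinizations of type $D_4$ are real.

\begin{cor}
The relation \eqref{rel} holds for all minimal affinizations with $M\ge2$ if and only if the Dynkin diagram of $\g$ has no trivalent node.\qed
\end{cor}

\section{Paths and strings}

\subsection{Divisibility of paths}
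\begin{lem}\label{div}
Let $p$ be a path from $i$ to $j$ of degree $d$.
\begin{enumerate}[(i)]
\item If $d\le-2r_jl$, then $p\in\Pi\e_j^l$. If $d\le-2r_il$, then $p\in\e_i^l\Pi$.
\item Suppose $p$ is non-trivial and $d\le-|r_i-r_j|$. Then $p\in\Pi\e_j$ if $r_i\le r_j$, and $p\in\e_i\Pi$ if $r_i\ge r_j$.
\end{enumerate}
\end{lem}
\begin{proof}
Move all loops as far right as possible, obtaining $p=p'\e_j^k$. Loops survive in $p'$ only in front of arrows from a short node to a long one, at most $r-1$ in front of each. Such an arrow, together with its loops, has degree at least $2-r$. These arrows alternate with arrows from long to short, which have degree $r$. All other arrows have positive degree. So $p'$ is trivial or $\deg p'>\min(0,r_i-r_j)$. The claims about $\e_j$ now follow from $2r_jk=\deg p'-d$. The others follow by reversal.
\end{proof}

\subsection{Trees of strings}
Suppose the strings of $m$ are the vertices of an oriented tree. Take $f_{uu}=\e^{\lambda_u}$, take a path $f_{uv}$ for each edge $u\to v$, and let the other entries be zero. Write $[p]_{uv}$ for the class in $E(f)$ of $p\in\Pi(y_u,x_v)$, and $E_{uv}$ for the span of these classes. The defining relations of $E(f)$ are
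\begin{align}
[p\,\e^{\lambda_v}]_{uv}+\sum_{v\to w}[p\,f_{vw}]_{uw}&=0,&&p\in\Pi(y_u,y_v),\label{R1}\\
[\e^{\lambda_u}p]_{uv}+\sum_{t\to u}[f_{tu}\,p]_{tv}&=0,&&p\in\Pi(x_u,x_v).\label{R2}
\end{align}

\begin{lem}\label{tree}
The classes $[f_{uv}]_{uv}$ vanish. The space $E(f)$ is spanned by the classes $[p]_{uv}$ of paths $p\notin\e^{\lambda_u}\Pi\cup\Pi\e^{\lambda_v}$.
\end{lem}
\begin{proof}
The rows and columns of $f$ are the vertices of a tree whose edges are the non-zero entries. For trivial $p$, the relations say that the classes of the edges at each vertex add up to zero. Induction from the leaves gives the first claim. For the second, use \eqref{R1} to move $v$ forward or \eqref{R2} to move $u$ backward. This process terminates.
\end{proof}

\subsection{Chains}
The first step of the next proof uses path identities of the kind that appear in \cite[\S6.2]{N2}.

\begin{prop}\label{rigidchain}
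Suppose there is no trivalent node, and let $m$ be as in \eqref{chain}. Then the matrix with $f_{ii}=\e^{\lambda_i}$ and $f_{i,i+1}=a_{i,i+1}$ is rigid.
\end{prop}
\begin{proof}
An empty string at either end adds a contractible summand, so we may use all $n$ nodes. By reversal we may assume $r_1\le\dots\le r_n$. Put $a_i=a_{i,i+1}$ and $b_i=a_{i+1,i}$. Let $(\kappa,\kappa+1)$ be the multiple edge, and put $\kappa=1$ in type A.

\emph{Reduction to one entry.} If $j\le i$, then $x_j-y_i$ is at most $-2r_j\lambda_j$ and at most $-2r_i\lambda_i$. So Lemma \ref{div}(i) and the relations give
\begin{equation}\label{down}
E_{ij}\subset E_{i,j+1},\qquad E_{ij}\subset E_{i-1,j}\qquad(j\le i),
\end{equation}
where spaces with an index $0$ or $n+1$ are zero. In particular $E_{11}=0$.

At each node $k\ne\kappa$ we have $b_{k-1}a_{k-1}=a_kb_k$. Let $i<j$. If $i<\kappa$, a closed path at $i$ through nodes $\le i$ equals some $(a_ib_i)^d\e^l$. Hence $e_i\Pi e_j\subset a_i\Pi$, and $E_{ij}\subset E_{i+1,j}$ by \eqref{R2}. Likewise, if $j>\kappa$ then $e_i\Pi e_j\subset\Pi a_{j-1}$, and $E_{ij}\subset E_{i,j-1}$ by \eqref{R1}.

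For each $(i,j)\ne(\kappa,\kappa)$, one of these four inclusions lowers $|i-\kappa|+|j-\kappa|$. Thus $E(f)=E_{\kappa\kappa}$. This settles types A, B and G, where $\kappa=1$.

\emph{Closed paths at $\kappa$ in types C and F.} Put $\e=\e_\kappa$ and $w=a_\kappa b_\kappa$, so that $b_{\kappa-1}a_{\kappa-1}=\e w+w\e$. By the rewriting above, $e_\kappa\Pi e_\kappa$ is generated by $\e$ and $w$, of degrees $-2$ and $4$. Since $\e^2$ is central, the degree zero part is generated by $u=w\e^2$ and $u'=\e w\e$. Put
\[
z=u+u'=b_{\kappa-1}a_{\kappa-1}\e.
\]
By Lemma \ref{div}(i), $E_{\kappa\kappa}$ is spanned by the classes
\[
\langle\phi\rangle:=[\phi\,\e^{\lambda_\kappa}]_{\kappa\kappa}=-[\phi\,a_\kappa]_{\kappa,\kappa+1},
\]
where $\phi$ runs over the words in $u,u'$, or equally over the words in $u,z$.

Put $z_i=b_{i-1}a_{i-1}\e_i$ for $1<i\le\kappa$, and $z_1=0$. Then $z_i$ commutes with $\e_i$, and $a_{i-1}z_i=z_{i-1}a_{i-1}$. By \eqref{R2} and \eqref{R1}, the class $[z_i^d\e^{\lambda_i}]_{ii}$ does not depend on $i$. As $E_{11}=0$, we get
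\begin{equation}\label{z}
\langle z^d\rangle=0\qquad(d\ge0).
\end{equation}

\emph{Type C.} Here $b_\kappa a_\kappa=0$, so $u^2=u'^2=0$ and $ua_\kappa=0$. For a word $\phi$ of length $d$ in $u,u'$, the product $\phi a_\kappa$ is therefore $0$ or $z^da_\kappa$. Now apply \eqref{z}.

\emph{Type F.} Here $\kappa=2$. Let $\phi$ be a word in $u,z$; by \eqref{z} we may assume it is non-empty. Moving $\e$ across $\phi$ interchanges $u$ and $u'$ and fixes $z$. So $\langle\phi\rangle=-[a_1\phi']_{12}$, where $\phi'$ has the letter $z$ in the same places as $\phi$.

If $\phi$ begins with $z$, this class vanishes because $a_1b_1=0$. If $\phi$ ends with $z=b_1\e_1a_1$, it lies in $E_{11}=0$ by \eqref{R1}. Otherwise $\phi$ begins and ends with $u=a_2\e_3b_2$. Then $\phi a_2=a_2\psi$ with $\psi\in e_3\Pi\,b_2a_2$. Since $\e_3$ commutes with $\psi$,
\[
\langle\phi\rangle=-[a_2\psi]_{23}=[\psi\,\e_3^{\lambda_3}]_{33}=-[\psi a_3]_{34}.
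\]
This is zero because $b_2a_2a_3=a_3b_3a_3=0$.
\end{proof}

\begin{prop}\label{fork}
In type $D_n$, let $m=\prod_i\pi_i[x_i,y_i]$ with $x_{i+1}=y_i+1$ for $i\le n-2$ and $x_n=x_{n-1}$. Then $m$ is rigid.
\end{prop}
Up to reversal and diagram automorphisms, all regular minimal affinizations of type $D_4$ have this form.
\begin{proof}
Put $\kappa=n-2$ and $\{s,s'\}=\{n-1,n\}$, where $\lambda_s\le\lambda_{s'}$. Orient the diagram away from node $1$ and take $f_{ij}=a_{ij}$ on its edges. As above, we can move $j$ forward if $j\le\min(i,\kappa)$, and we can move $i$ forward if $i<\min(j,\kappa)$. If $i,j>\kappa$, then $E_{ij}\subset E_{\kappa j}$ by \eqref{R2}. Hence $E(f)=E_{\kappa s}+E_{\kappa s'}$.

As in type C, these two spaces are spanned by the $[z_\kappa^da_{\kappa s}]_{\kappa s}$ and the $[z_\kappa^da_{\kappa s'}]_{\kappa s'}$. For each $d$ the two classes add up to zero, by \eqref{R1} and the proof of \eqref{z}. Finally, $e_\kappa\Pi e_s$ is spanned by paths $a_{\kappa t}p$ with $t\in\{s,s'\}$. For these, $[a_{\kappa t}p]_{\kappa s}=-[p\,\e^{\lambda_t}]_{ts}=0$, because $\lambda_t\ge\lambda_s$.
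\end{proof}

\section{Proof of Theorems \ref{main} and \ref{crit}}\label{pf1}

Write $S_t=L(Y_t)$. By the choice of coproduct,
\[
\sT=\sL\hd S_M=S_1\hd\sR,\qquad\sR=\sB\hd S_M,\qquad\sL=S_1\hd\sB.
\]

\subsection{Removing an end}
\begin{lem}\label{end}
If $\sT$ is real and $Y_M$ occurs once in $m$, then $\sL$ is real and $\dd(\sL,\sT)=0$. The same holds for $Y_1$ and $\sR$.
\end{lem}
\begin{proof}
By (F1) and (F5), $\dd(\D^{-1}S_M,\sT)\le\sum_t\dd(\D^{-1}S_M,S_t)=1$. By (F2), $\sL=\D^{-1}S_M\hd\sT$. Now apply (F3) with $X=\sT$. For the other end use $\sR=\sT\hd\D S_1$.
\end{proof}

The additive counterpart is a version of Mukai's lemma on rigid objects.

\begin{lem}\label{addend}
If $m$ is rigid and $Y_M$ occurs once in $m$, then there are complexes $C$ and $C'$, of classes $\gamma(m)$ and $\gamma(m_\sL)$, such that $C\oplus C'$ is rigid.
\end{lem}
\begin{proof}
Regard each $Y_t$ as a string, with complex $C_t=(\e\colon P_{x_t}\to P_{y_t})$. For $s\ge t$, Lemma \ref{div}(i) gives $\Pi(y_s,x_t)\subset\e\Pi+\Pi\e$. Consider the upper triangular matrices with all diagonal entries $\e$, and the action on them of the automorphism groups of source and target. The action map has surjective differential at the diagonal matrix, so its image contains a non-empty open set. Hence one of these triangular matrices defines a rigid complex $C$. The indices $t<M$ give a subcomplex $C'$ and a triangle $C'\to C\to C_M\to C'[1]$.

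A chain map $C_t\to C_M$ is a pair $p\in\Pi(x_M,x_t)$, $p'\in\Pi(y_M,y_t)$ with $\e p=p'\e$. If $t=M$, subtract a multiple of the identity to remove the trivial path. Then Lemma \ref{div}(ii) gives $p=h\e$ if $r_{i_M}\le r_{i_t}$, and $p'=\e h$ otherwise. As $\e$ acts injectively, both equalities hold in either case, so the map is null-homotopic. Therefore $\Hom(C',C_M)=0$, and $\Hom(C,C_M)$ is spanned by the projection.

In the exact sequence
\[
\Hom(C,C)\to\Hom(C,C_M)\to\Hom(C,C'[1])\to\Hom(C,C[1])=0
\]
the first map is thus onto, so $\Hom(C,C'[1])=0$. For any two-term complex $X$, the space $\Hom(C',X[1])$ is a quotient of $\Hom(C,X[1])$. Take $X=C$ and $X=C'$.
\end{proof}

\subsection{Recognizing cluster monomials}
\begin{lem}\label{recog}
Let $[L(m)]\in K_W$.
\begin{enumerate}[(i)]
\item If $-\gamma_W(m)$ is the $g$-vector of a cluster monomial, then $L(m)$ is a cluster monomial.
\item If $k_M=\max W$ and $\sL$ is a cluster monomial, then $L(m_\sL^{\,l}Y_M)$ is a cluster monomial for all large $l$.
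\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $L(m')$ be that cluster monomial. The equality $\gamma_W(m)=\gamma_W(m')$ says that $m/m'$ is a Laurent monomial in the frozen strings. So $L(m)\otimes F\cong L(m')\otimes F'$ for some products $F,F'$ of frozen modules. Thus $L(m)$ is a tensor factor of a cluster monomial.

(ii) Let $g$ be the $g$-vector of $\sL$. The vector $e=-\gamma_W(Y_M)$ is non-negative, because $S_M$ is an initial variable. We use the Bongartz completion of Cao, Gyoda and Yurikusa \cite{CGY}: there is a cluster containing the non-frozen factors of $\sL$ in which all other non-frozen variables have non-negative $c$-vectors. Its $c$-vectors $c_j$ and $g$-vectors $g_j$ are dual bases \cite{NZ}. So in $e=\sum_j\langle c_j,e\rangle g_j$, negative coefficients occur only at factors of $\sL$. For large $l$, the vector $lg+e$ is then a non-negative integer combination of the $g_j$. Apply (i).
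\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
Theorem \ref{known}(ii) gives (ii)$\Rightarrow$(i). For (ii)$\Rightarrow$(iii), take $W$ so large that $W^\circ$ contains all non-zero paths between the vertices occurring in $\gamma(m)$. The minimal rigid complex of Theorem \ref{known}(iii) is then rigid over $\Pi$.

We prove (i)$\Rightarrow$(ii) and (iii)$\Rightarrow$(ii) by induction on $M$. It suffices to take $W=[k_1,k_M]$, and then the case $M\le1$ is clear. By Lemma \ref{end} or Lemma \ref{addend}, the monomial $m_\sL$ satisfies the same hypothesis as $m$. So $\sL$ is a cluster monomial. By Lemma \ref{recog}(ii), so is $V=L(m\,m_\sL^{\,l-1})$ for large $l$.

Assume (i). By Lemma \ref{end}, (F1) and (F3), the module $\sT\otimes\sL^{\otimes(l-1)}$ is irreducible, so it is $V$. Its tensor factor $\sT$ is therefore a cluster monomial.

Assume (iii). By Lemma \ref{addend}, $C\oplus C'^{\,\oplus(l-1)}$ is rigid. Its image over $\Pi_{W^\circ}$ is rigid and has the same class as the complex of $V$, so the two are homotopy equivalent. Hence the image of $C$ is a direct summand of the complex of $V$. By Theorem \ref{known}(iii), $-\gamma_W(m)$ is the $g$-vector of a cluster monomial. Apply Lemma \ref{recog}(i).
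\end{proof}

\subsection{The exact sequence}
The next lemma is a variant of \cite[Proposition 2.25]{KKOP3}.

\begin{lem}\label{TB}
Suppose that $Y_1$ and $Y_M$ each occur once in $m$, and that $\sL$ and $\sR$ are real. Then $\sT\otimes\sB$ is an irreducible quotient of $\sL\otimes\sR$.
\end{lem}
\begin{proof}
By Lemma \ref{end}, applied to $\sL$ and to $\sR$, the module $\sB$ is real and $\dd(\sB,\sL)=\dd(\sB,\sR)=0$. By (F1) and (F2),
\begin{align*}
\Lambda(\sB,\sT)&\le\Lambda(\sB,\sL)+\Lambda(\sB,S_M)=\Lambda(\sB,\sL)+\Lambda(\sB,\sR),\\
\Lambda(\sT,\sB)&\le\Lambda(S_1,\sB)+\Lambda(\sR,\sB)=\Lambda(\sL,\sB)+\Lambda(\sR,\sB).
\end{align*}
Adding gives $\dd(\sB,\sT)=0$, so $\sT\otimes\sB$ is irreducible. By (F2), $\sR$ embeds in $S_M\otimes\sB$. By (F4), the composite $\sL\otimes\sR\to\sL\otimes S_M\otimes\sB\to\sT\otimes\sB$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
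Let $\sT$ be real. By Lemma \ref{end}, $\sL$ and $\sR$ are real and $\dd(\sT,\sR)=0$. Since $\sL=\D^{-1}S_M\hd\sT$, facts (F1) and (F5) give
\[
\dd(\sL,\sR)\le\dd(\D^{-1}S_M,\sR)+\dd(\sT,\sR)\le1.
\]

Conversely, let $\sL$ and $\sR$ be real with $\dd(\sL,\sR)\le1$. By (F3), $\sL\otimes\sR$ has length at most two and its composition factors are real. By Lemma \ref{TB}, it has $\sT\otimes\sB$ as an irreducible quotient. So $\sT\otimes\sB$ is real, hence so is $\sT$, and the stated alternative holds.

Finally, let $m$ be square-free and let $\sT$ be real and prime. By Theorem \ref{crit}, $[\sT]$ is a single cluster variable, possibly frozen, while $[\sL]$ and $[\sR]$ are cluster monomials. If $[\sL][\sR]=[\sT][\sB]$, unique factorization makes $\sT$ a tensor factor of $\sL$ or of $\sR$. This is impossible, since $m$ divides neither $m_\sL$ nor $m_\sR$.
\end{proof}

\section{Proof of Theorems \ref{linear} and \ref{branch}}\label{pf2}

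\subsection{The neighbour of a chain}
\begin{proof}[Proof of Theorem \ref{linear}]
By Proposition \ref{rigidchain} and Theorem \ref{crit}, the modules $\sT,\sL,\sR,\sB$ are real and are cluster monomials. Let $F_\sT,F_\sL,F_\sR,F_\sB$ be their normalized $q$-characters, with $A_v^{-1}$ set to zero for $v$ outside the set $U$ of \eqref{U}. We compute them by Theorem \ref{known}(iv), using the complexes of Proposition \ref{rigidchain}.

List $U$ as $v_1,\dots,v_K$ by increasing second coordinate. The full subquiver on $U$ has exactly one arrow between consecutive vertices and no other arrows, and $\Pi_U$ is its path algebra. The cokernel for $\sL$ is the module $H$ with $\CC$ at each vertex and all arrows non-zero. Passing from $\sL$ to $\sB$ adds a relation at $v_1$. Passing from $\sL$ to $\sT$ moves the generator at $v_K$ out of $U$. So the cokernels for $\sB$, $\sT$ and $\sR$ are the quotients of $H$ by the submodules generated at $v_1$, at $v_K$, and at both.

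Quotients of $H$ correspond to the subsets $D\subset U$ that no arrow enters from $U\setminus D$. Let $Z_{\alpha\beta}$ be the sum of $\prod_{v\in D}A_v^{-1}$ over those $D$ whose indicator function equals $\alpha$ at $v_1$ and $\beta$ at $v_K$. Then
\[
F_\sL=\sum_{\alpha,\beta}Z_{\alpha\beta},\qquad F_\sB=Z_{00}+Z_{01},\qquad F_\sT=Z_{00}+Z_{10},\qquad F_\sR=Z_{00}.
\]
The matrix $(Z_{\alpha\beta})$ is the product of the matrices $\operatorname{diag}(1,A_{v_t}^{-1})$, interleaved with one unitriangular matrix for each arrow. Hence
\[
F_\sL F_\sR-F_\sT F_\sB=\det(Z_{\alpha\beta})=\prod_{v\in U}A_v^{-1}.
\]
This is non-zero, so \eqref{ses} holds by Theorem \ref{main}.

We have shown that $\mu=m_\sL m_\sR\prod_{v\in U}A_v^{-1}$ is the only monomial of $\chi_q(\sN)$ obtained from $m_\sL m_\sR$ using just the $A_v^{-1}$ with $v\in U$. The highest monomial of $\sN$ lies between $\mu$ and $m_\sL m_\sR$, so it is also of this form. Therefore it equals $\mu$.
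\end{proof}

\subsection{Minimality of the examples}
The module $L(m^{(5)})$ is minimal by \S\ref{aff}, since its restrictions to the nodes $4,3,5$ and to the nodes $4,3,2,1$ are of the form \eqref{chain}.

Irregular minimal affinizations of type $D_4$ are classified in \cite{CP3,MP}. For $V=L(m^{(4)})$ there is a short direct argument. In type $A_3$, consider KR modules of length three at the two end nodes. Their tensor product is reducible exactly when the strings are shifted by $\pm4$, $\pm6$ or $\pm8$ relative to each other \cite{CP3}.

Let $V'\le V$ be a minimal affinization. Then $V'_J\le V_J$ for every connected $J$. Taking $J$ to be a single node shows that the highest monomial of $V'$ consists of three strings. For $J$ of type $A_3$, the module $V_J$ is strictly smaller than the full tensor product, hence so is $V'_J$. So the positions of any two strings of $V'$ differ by $4$, $6$ or $8$. This forces the positions $0,4,8$, up to a common shift. Thus $V'$ differs from $V$ by a spectral shift and a diagram automorphism, and $V$ is minimal.

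\subsection{The examples are not real}\label{notreal}
If $V$ is real then so is $V_J$, so we may assume that $\g$ is of type $D_4$ or $D_5$. Label each string by its node. Let $h_{uv}(\ell)$ be the dimension of the span of the paths of length $\ell$ from $u$ to $v$ in $\overline\Pi$. These numbers are symmetric in $u,v$. They are computed by the recursion $h(\ell+1)=(2-C)h(\ell)-h(\ell-1)$, starting from $h(-1)=0$ and $h(0)=1$, and they vanish for $\ell>2n-4$. The lengths $\ell$ that occur are as follows, with multiplicity.

In type $D_4$, for end nodes $u$ and $v$, they are $0,4$ if $u=v$, and $2$ if $u\ne v$. In type $D_5$ they are
\[
\begin{array}{c|c|c|c|c|c|c|c}
uv&11&13&14,\,15&33&34,\,35&44,\,55&45\\\hline
\ell&0,6&2,4&3&0,2,2,4,4,6&1,3,5&0,4&2,6
\end{array}
\]

Consider a triple $(u,v,\ell)$ with $h_{uv}(\ell)\ne0$, and the interval $(x_u+\ell,\,y_u+\ell]$. Call the triple \emph{positive} if this interval contains $y_v$ but not $x_v$, and \emph{negative} if it contains $x_v$ but not $y_v$. The triples $(u,u,0)$ are positive. The remaining positive and negative triples are
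\[
\begin{array}{c|l|l}
&\text{positive}&\text{negative}\\\hline
m^{(4)}&(u,u,4)^*&(1,3,2),\ (1,4,2),\ (3,4,2)\\\hline
m^{(5)}&(3,3,2),\ (1,1,6)^*,&(4,3,1),\ (3,5,1),\ (3,1,2),\\
&(4,3,5)^*,\ (3,5,5)^*&(4,3,3),\ (3,5,3),\ (3,1,4),\ (4,5,6)^*
\end{array}
\]
In type $D_4$ mark the arrows into node $2$. In type $D_5$ mark $a_{34},a_{53},a_{23},a_{12}$. Let $\Pi'$ be the quotient of $\Pi$ by the paths with at least two marked arrows. This kills the paths of the starred triples and leaves those of the other listed triples unchanged.

Suppose $m$ is rigid, and let $C$ be the complex over $\Pi'$ given by a generic matrix $f$. Then $\Hom(C,C[1])=0$. Also $\Hom(C,C[-1])=0$, since this condition is open and holds for the diagonal matrix $(\e^{\lambda_u})$. So the Euler form satisfies $\chi(C,C)=\dim\End(C)\ge1$.

On the other hand, a path of length $\ell$ in $\overline\Pi$ contributes to $\Pi((u,c),(v,c'))$ exactly when $c'\le c+\ell$. Its contribution to $\chi(C,C)$ is therefore
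\[
\mathbf 1_{x_v\le x_u+\ell}+\mathbf 1_{y_v\le y_u+\ell}-\mathbf 1_{x_v\le y_u+\ell}-\mathbf 1_{y_v\le x_u+\ell}.
\]
This is $1$ for a positive triple, $-1$ for a negative one, and $0$ otherwise. Hence $\chi(C,C)=3-3=0$ for $m^{(4)}$, and $\chi(C,C)=4+2-6=0$ for $m^{(5)}$. This contradiction shows that neither monomial is rigid. By Theorem \ref{crit}, neither module is real.

\subsection{The modules $\sL$ and $\sR$ are real}\label{LR}
We stay in types $D_4$ and $D_5$ and prove rigidity. In the simply laced case, the spanning paths of Lemma \ref{tree} are those of the negative triples. Removing an end factor in our examples creates no new negative triple.

For $m^{(4)}$, the triple $(3,4,2)$ ceases to be negative for $\sL$, and $(1,3,2)$ ceases to be negative for $\sR$. Use the paths of the two remaining negative triples as the edges of a tree. Then $E(f)=0$ by Lemma \ref{tree}.

For $m^{(5)}$ with one of $Y_{4,1}$, $Y_{5,13}$, $Y_{1,18}$ removed, take $f_{43}=a_{43}$, $f_{35}=a_{35}$ and $f_{31}=a_{32}a_{21}$. By Lemma \ref{tree}, the first three negative triples contribute nothing. The triple $(4,5,6)$ gives a class $[a_{43}p]_{45}=-[p\,\e^2]_{35}$, which vanishes by \eqref{R1}. Put $\phi_j=a_{3j}a_{j3}\e$. Then $E(f)$ is spanned by
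\[
\xi_4=[a_{43}\phi_5]_{43},\qquad\xi_5=[\phi_4a_{35}]_{35},\qquad\xi_1=[\phi_5a_{32}a_{21}]_{31}=\pm[\phi_4a_{32}a_{21}]_{31}.
\]
Relations \eqref{R1} and \eqref{R2} with $u=v=3$ give
\[
[a_{43}\phi_j]_{43}=[\phi_ja_{35}]_{35}+[\phi_ja_{32}a_{21}]_{31}.
\]
Since $a_{43}\phi_4=0$ and $\phi_5a_{35}=0$, we get $\xi_4=\xi_1=\pm\xi_5$. It remains to show that one of these classes vanishes.
\begin{itemize}
\item If $Y_{4,1}$ is removed, then $\lambda_4=1$, and $\xi_4=0$ by \eqref{R2}.
\item If $Y_{5,13}$ is removed, then $\lambda_5=1$, and $\xi_5=0$ by \eqref{R1}.
\item If $Y_{1,18}$ is removed, then $\lambda_1=3$, and $\xi_1=-[a_{53}a_{32}a_{21}\e^3]_{51}=0$ by \eqref{R2} and \eqref{R1}.
\end{itemize}
By Theorem \ref{crit}, all these modules are real.

\subsection{Failure of the relation}
\begin{proof}[Proof of Theorem \ref{branch}]
It remains to exclude \eqref{rel}. Suppose it holds. Restricting to the subdiagram $D_4$ or $D_5$, we find there that $\sL\otimes\sR$ has length at most two and has $\sT\otimes\sB$ as a composition factor. So we may assume that $\g$ is of one of these two types.

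Let $J$ be the subdiagram of type A joining the nodes of the two removed factors. Then $m_J$ is of the form \eqref{chain}, and these factors are its ends. By Theorems \ref{linear} and \ref{main}, $\sL_J\otimes\sR_J$ has length two and $\dd(\sL_J,\sR_J)=1$. As $(\sT\otimes\sB)_J$ is irreducible, $\sL\otimes\sR$ has exactly two composition factors, and both contribute to $(\sL\otimes\sR)_J$. Hence every non-zero homomorphism between $\sL\otimes\sR$ and $\sR\otimes\sL$ stays non-zero on the $J$-parts.

Apply this to the leading Laurent coefficients at $z=1$ of the two normalized R-matrices. These R-matrices restrict to the normalized R-matrices of $\sL_J$ and $\sR_J$, so restriction does not change the pole orders. Thus $\dd(\sL,\sR)=1$. By \S\ref{LR} and (F3), the module $\sT\otimes\sB$ is real. Then $\sT$ is real, which contradicts \S\ref{notreal}.
\end{proof}

\end{document}
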